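\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{Ran}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Eigenvalue Bounds at an Arbitrary Gap Edge]{Eigenvalue Bounds at an Arbitrary Gap Edge of a Periodic Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $-\Delta+V+W$ near an arbitrary, possibly degenerate, gap edge of the periodic operator $-\Delta+V$, for $W$ of indefinite sign. For every noncritical power, we determine all bounds of Cwikel--Lieb--Rozenblum or Lieb--Thirring type. We characterize the gaps in which every $W\in L^{d/2}$ creates only finitely many eigenvalues. At the critical power, there is a Besicovitch-type obstruction that the density of states does not detect. In two dimensions, it is the only obstruction.
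\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The eigenvalues that a decaying perturbation, $W$, creates in a spectral gap have a large literature, much of it inspired by Deift--Hempel \cite{DH}. For a gap with nondegenerate edges of a periodic Schr\"odinger operator in dimension $d\ge3$, Birman \cite{Bir} bounded their number by $C\int|W|^{d/2}$ when $W$ has one sign. Hundertmark--Simon \cite[Theorem~1.2]{HS} proved that the number is finite for all $W\in L^{d/2}$. For finite gap Jacobi matrices, they also obtained Lieb--Thirring summability above the critical power $\frac12$, and at that power under a logarithmic decay condition. Frank--Simon \cite{FS} then proved Birman's bound for indefinite $W$, and the critical bound in one dimension.

Nondegeneracy means that the edge is attained by one band, at finitely many points, with quadratic growth. Tao--Yang \cite{TY} recently proved that this holds for generic bounded potentials. For other edges, there are weak coupling results of Zelenko \cite{Zel} and, on discrete graphs, estimates of Korotyaev--Sloushch \cite{KS} for $W$ of one sign. Here we drop every hypothesis on the edge and find the optimal bounds.

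We first fix notation. Let $A=-\Delta+V$ on $L^2(\bbR^d)$, $d\ge2$, where $V$ is real and periodic for a lattice $\Gamma$ with fundamental parallelepiped $Q$. We suppose $V\in L^{d/2}_{\rm loc}$ if $d\ge3$ and $V\in L^\infty$ if $d=2$. The Bloch fibers $A(k)$ (see \cite{RS4}) are indexed by the dual torus, on which $dk$ has total mass one. Let $(x,y)$ be a bounded gap, fix an edge $\lambda_0\in\{x,y\}$, and put
\begin{equation}\label{1.1}
a(k)=\min\{1,\dist(\lambda_0,\sigma(A(k)))\},\qquad \nu(t)=|\{k: a(k)\le t\}|.
\end{equation}
For small $t$, $\nu(t)$ is comparable to the density of states measure of $[\lambda_0-t,\lambda_0+t]$. There are always a rational $\theta\in(0,d/2]$ and an integer $m\ge0$ with
\begin{equation}\label{1.2}
\nu(t)\asymp t^\theta[\log(2/t)]^m,\qquad 0<t\le1
\end{equation}
(Lemma~\ref{L3.1}). At a nondegenerate edge, $\theta=d/2$ and $m=0$.

Throughout, $W$ is real and $|W|$ is form compact. For $\gamma\ge0$, let
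\begin{equation}\label{1.3}
S_\gamma(W)=\sum|\lambda-\lambda_0|^\gamma,
\end{equation}
summed with multiplicity over the eigenvalues $\lambda\in(x,y)$ of $A+W$ with $|\lambda-\lambda_0|\le\frac12(y-x)$. The two choices of $\lambda_0$ cover the gap. Call a Borel function $F\colon[0,\infty)\to[0,\infty)$ with $F(0)=0$ \emph{admissible} if $S_\gamma(W)\le C\int F(|W|)$ for all bounded $W$ of compact support. Define
\[
F_\gamma(t)=\begin{cases} t^\gamma\nu(t) & t\le1\\ t^{d/2} & t>1,\ d\ge3\\ t\log(1+t) & t>1,\ d=2.\end{cases}
\]
Our main result, proven in Section~\ref{s4} after preparations in Sections~\ref{s2} and \ref{s3}, is

\begin{theorem}\label{T1.1}
Let $\lambda_0$ be any gap edge and $\gamma\ge0$.

{\rm(a)} If $\gamma>1-\theta$, then for all $W$,
\begin{equation}\label{LT}
S_\gamma(W)\le C\int_{\bbR^d}F_\gamma(|W(z)|)\,dz.
\end{equation}

{\rm(b)} If $F$ is admissible, then $F\ge cF_\gamma$ for some $c>0$, and either $\gamma>1-\theta$ or
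\begin{equation}\label{crit}
\gamma=1-\theta>0\quad\text{and}\quad m=0.
\end{equation}
\end{theorem}

In particular, the number of eigenvalues obeys a bound by some $\int F(|W|)$ if and only if $\theta>1$, and then $F_0$ is the best $F$. In Section~\ref{s5}, we find the exact scope of the finiteness theorem of \cite{HS}.

\begin{theorem}\label{T1.2}
For $d\ge3$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S_0(W)<\infty$ for every $W\in L^{d/2}(\bbR^d)$.
\item[(ii)] $S_0(W)\le C\int|W|^{d/2}$ for every $W\in L^{d/2}(\bbR^d)$.
\item[(iii)] $a(k)\ge c\min_j|k-k_j|^2$ for some $c>0$ and some finite set $\{k_j\}$.
\end{enumerate}
If they fail, then $S_0(W)=\infty$ for some $W$ that lies in $L^q$ for all $q>\frac d2-\frac14$.
\end{theorem}

Thus any number of bands may meet at the edge, but quadratic growth is necessary.

There remains the critical case \eqref{crit}, where $F_\gamma(t)\asymp t$ for small $t$. The results of \cite{Wei,HLT,NW,FS} suggest that \eqref{LT} should always hold there. This turns out to be false. By a \emph{curved horn} we mean a set which, in some affine coordinates $\xi$ on $k$-space, is given by
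\begin{equation}\label{horn}
0<\xi_1<\veps,\qquad |\xi_2-\phi(\xi_1)|<\veps\xi_1^{\beta_2},\qquad |\xi_i|<\veps\xi_1^{\beta_i}\quad(3\le i\le d).
\end{equation}
Here $\veps,\beta_i>0$, $\phi$ is continuous, and $\phi(u)/u^\alpha\to1$ as $u\downarrow0$, where $0<\alpha<\beta_2$ and $\alpha\ne1$. Put $\beta=\beta_2+\dots+\beta_d$. The horn is \emph{critical} if $a^\theta\le C\xi_1^{1+\beta}$ on it. When $m=0$, such a horn carries a fixed fraction of every set $\{a\le t\}$. Sections~\ref{s6} and \ref{s7} contain the proof of

\begin{theorem}\label{T1.3}
Let $V$ be bounded and assume \eqref{crit}.

{\rm(a)} With $u_n=\int_{Q+n}|W|$,
\[
S_\gamma(W)\le C\int F_\gamma(|W|)\,dz+C\sum_{n\in\Gamma}u_n\log(2+u_n^{-1}).
\]

{\rm(b)} If there is a critical curved horn, then no $F$ is admissible, and $S_\gamma(W)=\infty$ for some $W\in L^1\cap L^\infty$.

{\rm(c)} If $d=2$ and there is no critical curved horn, then \eqref{LT} holds.
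\end{theorem}

Part (a) gives $S_\gamma(W)<\infty$ for bounded $W$ with $\int|W|\log(2+|z|)\,dz<\infty$, an analog of \cite[Theorem~1.4]{HS}. In Section~\ref{s8}, we show that both behaviors occur.

\begin{theorem}\label{T1.4}
For each $d\ge2$, there are two smooth periodic potentials, with gap edges having $m=0$ and the same $\theta<1$, so that \eqref{LT} with $\gamma=1-\theta$ holds for the first, while the second has a critical curved horn. For $d=4$, one can take $\theta=\frac12$.
\end{theorem}

For $d\ge3$, these edges violate (iii), so the finiteness theorem of \cite{HS} does fail for some smooth $V$. Altogether, we determine the admissible functions in every case but one: for $d\ge3$ and \eqref{crit}, we do not have a necessary and sufficient condition.

Our method is a two-sided comparison with a scalar operator on $\ell^2(\Gamma)$. Once it is made, the upper bound above the critical power is Cwikel's argument \cite{Cwi}; see \cite{Fr,HHRV} for bounds of this kind with general kinetic energies. The positive critical results adapt ideas of Weidl \cite{Wei} and Hundertmark--Lieb--Thomas \cite{HLT}. The negative one is in the spirit of Fefferman \cite{Fef} and of Falconer's sets with prescribed projections \cite{Fal}.

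\section{Two-Sided Bounds in Gaps}\label{s2}

We write $\#(T\in\Omega)$ for the rank of the spectral projection $E_\Omega(T)$, and similarly $\#(T>c)$. We often use the Ky Fan inequality
\begin{equation}\label{KF}
\#\Bigl(\sum T_i>\sum c_i\Bigr)\le\sum\#(T_i>c_i)
\end{equation}
for finitely or countably many $T_i\ge0$. Constants $c,C>0$ may change from line to line but never depend on the perturbation or on $\tau$.

Let $g=y-x$, $\delta=\frac12\min(g,1)$, and $E=E_{[\lambda_0-\delta,\lambda_0+\delta]}(A)$. Put $\epsilon_0=1$ if $\lambda_0=x$ and $\epsilon_0=-1$ if $\lambda_0=y$. For $0<\tau<g/2$, let $N(\tau;W)$ count the eigenvalues in \eqref{1.3} with $|\lambda-\lambda_0|>\tau$. Then
\begin{equation}\label{2.2}
S_\gamma(W)=\int_0^{g/2}\gamma\tau^{\gamma-1}N(\tau;W)\,d\tau,
\end{equation}
where, for $\gamma=0$, such an integral means the limit of the counting function as $\tau\downarrow0$. For $f\in\ran E$, let $q_\tau[f]=\langle f,(|A-\lambda_0|+\tau)f\rangle$. For $U\ge0$, put
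\[
M(\tau;U)=\#\bigl(U^{1/2}E(|A-\lambda_0|+\tau)^{-1}U^{1/2}>1\bigr).
\]
This is the largest dimension of a subspace of $\ran E$ on which $\langle f,Uf\rangle-q_\tau[f]$ is positive definite. Finally, let
\[
\Psi(t)=t\int_{1/t}^\infty e^{-s}s^{-d/2}\,ds,
\]
and note that $\Psi(Ct)\le C'F_\gamma(t)$ for every $\gamma$.

\begin{proposition}\label{P2.1}
{\rm(a)} For all but countably many $\tau$,
\[
N(\tau;W)\le M(\tau;2|W|)+C\int\Psi(C|W|)\,dz.
\]

{\rm(b)} If $U$ is form compact and $0\le U\le g/4$, then $N(\tau;\epsilon_0U)\ge M(\tau;U/4)$.
\end{proposition}

\begin{proof}
(a) We use \cite[Theorem~1.4]{FS}, also noted by Pushnitski \cite{Push}, which sharpens \cite[Theorem~1.1]{HS}. For $x<\lambda_1<\lambda_2<y$ outside the spectra of $A+W_+$, $A-W_-$, and $A+W$, it says that
\begin{align*}
\#(A+W\in(\lambda_1,\lambda_2))&\le\#(W_+^{1/2}(\lambda_1-A)^{-1}W_+^{1/2}>1)\\
&\quad+\#(W_-^{1/2}(A-\lambda_2)^{-1}W_-^{1/2}>1).
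\end{align*}
Take one $\lambda_i$ at distance $\tau$ from $\lambda_0$ and the other at a distance between $\frac23g$ and $\frac34g$. For the first,
\[
|A-\lambda_i|^{-1}\le E(|A-\lambda_0|+\tau)^{-1}+C(-\Delta+1)^{-1}.
\]
For the second, this holds without the first term. Now use \eqref{KF} and Lieb's heat kernel bound \cite{Lieb}, which gives $\#(U^{1/2}(-\Delta+1)^{-1}U^{1/2}>1)\le C\int\Psi(U)$.

(b) We apply min-max to a quadratic function of the operator, a familiar device in gaps (see, e.g., \cite{PLAJ}). Semiboundedness is not used, so we may suppose $\lambda_0=y$. Let $H=A-U$. For $f\in\ran E$,
\begin{align*}
\langle(H-x)f,(H-y)f\rangle&\le2\|(A-y)f\|^2+2\|Uf\|^2+g\langle f,(H-y)f\rangle\\
&\le2g\langle f,(A-y)f\rangle-\tfrac g2\langle f,Uf\rangle.
\end{align*}
If $\langle f,Uf\rangle>4q_\tau[f]$, this is less than $-2g\tau\|f\|^2$. So $H$ has at least $M(\tau;U/4)$ eigenvalues with $(\lambda-x)(y-\lambda)>2g\tau$, and these lie in $(x,y-\tau)$. Since $0\le U\le g/4$, none lies in $(x,y-g/4)$.
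\end{proof}

\section{Comparison With a Lattice Operator}\label{s3}

We begin with two properties of $a$.

\begin{lemma}\label{L3.1}
The function $a$ is subanalytic, \eqref{1.2} holds, and
\begin{equation}\label{3.1}
a(k')\le C\bigl(a(k)+|k-k'|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{3.1}, we may suppose $a(k)<1$ and $|k-k'|\le1$. Realize $A(k)$ as $(-i\nabla+k)^2+V$ on $\bbR^d/\Gamma$. Its domain is independent of $k$. Let $u$ be a unit eigenvector of $A(k)$ whose eigenvalue is at distance $a(k)$ from $\lambda_0$, and let
\[
h(k')=\langle(A(k')-x)u,(A(k')-y)u\rangle+\|(A(k')-\lambda_0)u\|^2.
\]
This is a quartic polynomial in $k'-k$ with uniformly bounded coefficients. By the spectral theorem, $h\ge ga\ge0$ and $h(k)\le Ca(k)$. Hence $ga(k')\le h(k')+h(2k-k')\le2h(k)+C|k-k'|^2$.

Locally in $k$, the relevant eigenvalues are those of a real analytic Hermitian matrix, so $a$ is subanalytic. By \cite{CLR}, $\nu$ is then a polynomial in globally subanalytic functions of $t$ and their logarithms. Puiseux expansions give \eqref{1.2}. We have $\theta>0$ since $A$ has no eigenvalues \cite{RS4,Shen}, and $\nu(t)\ge ct^{d/2}$ by \eqref{3.1}.
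\end{proof}

Functions of $k$ act on $\ell^2(\Gamma)$ as Fourier multipliers, with $\varphi_n=\int\hat\varphi(k)e^{ik\cdot n}dk$. For $w\colon\Gamma\to[0,\infty)$ tending to zero, let
\[
\calN(\tau;w)=\#(a-w<-\tau)=\#\bigl(w^{1/2}(a+\tau)^{-1}w^{1/2}>1\bigr),
\]
and let $\calS_\gamma(w)$ be the sum of $|\lambda|^\gamma$ over the negative eigenvalues of $a-w$.

\begin{proposition}\label{P3.2}
{\rm(a)} Fix $s>1$, or $s=1$ if $V$ is bounded. Given $U\ge0$, put
\begin{equation}\label{3.2}
w_n=C\sum_{n'}e^{-c|n-n'|}\|U\|_{L^s(Q+n')}
\end{equation}
with suitable $c,C$. Then $M(\tau;U)\le C\calN(\tau;w)+C\sum_{w_n>1}w_n$.

{\rm(b)} There is a $C_0$ so that, if $\|w\|_\infty\le\delta/2$ and $U_w=C_0\sum_nw_n\chi_{Q+n}$, then $\calN(\tau;w)\le CM(\tau;U_w/4)$.
\end{proposition}

\begin{proof}
Write $f_n=f(\cdot+n)|_Q$ and $\hat f(k)=\sum e^{-ik\cdot n}f_n$. Now $A(k)$ acts on $L^2(Q)$ with quasiperiodic boundary conditions. Unit vectors in $\ran E(k)$ are bounded in $H^1(Q)$, uniformly in $k$. So there is an orthogonal projection $P$ on $L^2(Q)$, of finite rank $D$, with
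\begin{equation}\label{3.3}
\|P\psi\|\ge\tfrac12\|\psi\|\qquad\text{for all $k$ and all }\psi\in\ran E(k).
\end{equation}

(a) Define $r$ by $\frac1s+\frac2r=1$ and fix $b>-\inf\sigma(A)$. We claim that
\begin{equation}\label{3.4}
(A(k)+b)^{-d}\colon L^2(Q)\to L^r(Q)\text{ is bounded and real analytic in }k.
\end{equation}
Indeed, if $d\ge3$ and $\frac{2d}{d+2}\le p<\frac d2$, then $V$ is compact from $W^{2,p}$ to $L^p$ on the torus. So $(-i\nabla+k)^2+V+b\colon W^{2,p}\to L^p$ has index zero. It is injective since $W^{2,p}\subset H^1$, and so it has an analytic inverse. Iterating the Sobolev embedding gives \eqref{3.4} for $r<\infty$. If $V$ is bounded, every $p\in[2,\infty)$ can be used, and we reach $r=\infty$.

The operator $A(k)-\lambda_0+iP$ has compact resolvent. A vector $\psi$ in its kernel has $P\psi=0$, as one sees by taking imaginary parts, and then $\psi=0$ by \eqref{3.3}. Therefore
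\[
R(k)=(A(k)+b)^{-d}(A(k)-\lambda_0+iP)^{-1}\colon L^2(Q)\to L^r(Q)
\]
is periodic and real analytic, and its Fourier coefficients decay exponentially.

For $f\in\ran E$, put $h=(A+b)^df$. Then $q_\tau[h]\le Cq_\tau[f]$ and $\hat f=R(k)[(A(k)-\lambda_0)\hat h+iP\hat h]$. By the H\"older and Schwarz inequalities, if $C$ in \eqref{3.2} is large, $\langle f,Uf\rangle>q_\tau[f]$ implies
\begin{equation}\label{3.5}
3q_\tau[h]<\sum_nw_n\|((A-\lambda_0)h)_n\|^2+\sum_nw_n\|Ph_n\|^2.
\end{equation}
The terms of the first sum with $w_n\le1$ total at most $q_\tau[h]$. Its other terms define a form whose trace relative to $q_\tau$ is at most $\tr(\chi_QE\chi_Q)\sum_{w_n>1}w_n$. So they total at most $q_\tau[h]$ on a subspace of codimension at most $C\sum_{w_n>1}w_n$. Since $q_\tau[h]\ge\int(a+\tau)\|P\hat h\|^2dk$, the second sum is at most $q_\tau[h]$ on a subspace of codimension at most $D\calN(\tau;w)$. On the intersection of these subspaces \eqref{3.5} fails, which proves (a).

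(b) On $\{a\le\delta\}$, choose measurably a unit eigenvector $\psi_k$ of $A(k)$ with eigenvalue at distance $a(k)$ from $\lambda_0$. Let $\eta_1,\dots,\eta_D$ be an orthonormal basis of $\ran P$. By \eqref{3.3}, $\{a\le\delta\}$ splits into sets $\Omega_i$ on which $|\langle\eta_i,\psi_k\rangle|^2\ge1/(4D)$. By \eqref{KF},
\begin{equation}\label{3.6}
\calN(\tau;w)\le\sum_{i=1}^D\#\Bigl(w^{1/2}\chi_{\Omega_i}(a+\tau)^{-1}w^{1/2}>\frac1{2D}\Bigr).
\end{equation}
For $\hat\varphi\in L^2(\Omega_i)$, let $\hat f(k)=\hat\varphi(k)\psi_k/\langle\eta_i,\psi_k\rangle$. Then $f\in\ran E$, $\langle\eta_i,f_n\rangle=\varphi_n$, and $q_\tau[f]\le4D\int(a+\tau)|\hat\varphi|^2dk$. So each term in \eqref{3.6} is at most $M(\tau;U_w/4)$ if $C_0=32D^2$.
\end{proof}

The lower bounds will be used in the following form.

\begin{proposition}\label{P3.3}
{\rm(a)} If $\|w\|_\infty$ is small, then $\calS_\gamma(w)\le CS_\gamma(\epsilon_0U_w)$.

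{\rm(b)} If some $F$ is admissible and $\|w\|_\infty$ is small, then $\calS_\gamma(w)\le C\|w\|_1$.

{\rm(c)} If $w^{(i)}\in\ell^1$ and $\sum\|w^{(i)}\|_\infty<\infty$, there are translates of the $w^{(i)}$ whose sum, $w$, obeys $\calS_\gamma(w)\ge\frac12\sum\calS_\gamma(w^{(i)})$.
\end{proposition}

\begin{proof}
Part (a) follows from Propositions~\ref{P2.1}(b) and \ref{P3.2}(b).

For (b), write $U_w$ as the weak-$*$ limit of functions $U_i=\frac g4\chi_{X_i}$ with $X_i$ bounded and $\int U_i\le\int U_w$. The variational description of $M$ gives $M(\tau;U_w/4)\le\liminf M(\tau;U_i/4)$. By Fatou's lemma, $\calS_\gamma(w)\le C\liminf S_\gamma(\epsilon_0U_i)\le CF(g/4)\|w\|_1$.

For (c), note that
\[
\liminf_{|n|\to\infty}\calN(\tau;w+w'(\cdot-n))\ge\calN(\tau;w)+\calN(\tau;w'),
\]
because the cross terms between a trial space for $w$ and a translated trial space for $w'$ tend to zero. The same inequality follows for $\calS_\gamma$. Choose the translates inductively and use monotonicity in $w$.
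\end{proof}

\section{The Optimal Bound at Noncritical Powers}\label{s4}

The next lemma is Cwikel's decomposition \cite{Cwi}, with the large rows removed by a rank estimate.

\begin{lemma}\label{L4.1}
Let $\rho(t,\tau)=t\int_{\{a+\tau\le128t\}}(a+\tau)^{-1}dk$. Then
\[
\calN(\tau;w)\le4\sum_n\min\{1,\rho(w_n,\tau)\}.
\]
\end{lemma}

\begin{proof}
Cut $T=w^{1/2}(a+\tau)^{-1/2}$ into blocks $T_{ij}$ on which $2^{i-1}<w\le2^i$ and $2^j<a+\tau\le2^{j+1}$. By orthogonality, the sum of the blocks with $j-i=l$ has norm at most $2^{-l/2}$. So the blocks with $j-i\ge6$ have a sum of norm less than $\frac12$. In the remaining operator, row $n$ has squared norm at most $\rho(w_n,\tau)$. Deleting a row is a rank one change. Delete those with $\rho(w_n,\tau)>1$, and use the Hilbert--Schmidt norm to count the singular values of the rest that exceed $\frac12$.
\end{proof}

Put $G(t)=\int_0^{g/2}\gamma\tau^{\gamma-1}\min\{1,\rho(t,\tau)\}\,d\tau$, a bounded function. Let $w$ be given by \eqref{3.2} with $U=2|W|$. Propositions~\ref{P2.1} and \ref{P3.2} and Lemma~\ref{L4.1} give
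\begin{equation}\label{4.1}
S_\gamma(W)\le C\int F_\gamma(|W|)\,dz+C\sum_{w_n>1}w_n+C\sum_nG(w_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.1}(a)]
Let $t\le1$ and $t_j=2^{7-j}t$. Splitting $a+\tau$ dyadically, we get
\[
G(t)\le C\sum_{j\ge0}2^jt_j^\gamma\nu(t_j)\le Ct^\gamma\nu(t)\sum_{j\ge0}2^{-j(\gamma+\theta-1)}(1+j)^m.
\]
So the two sums in \eqref{4.1} are at most $C\sum F_\gamma(w_n)$.

Take $s=1$ if $d=2$ and $1<s<\min(\gamma+\theta,d/2)$ otherwise. Then $F_\gamma(t)/t^s$ is comparable to an increasing function, and $F_\gamma(2t)\le CF_\gamma(t)$. Hence $F_\gamma(t^{1/s})$ is comparable to a convex function. Since $w_n^s\le C\sum_{n'}e^{-c|n-n'|}\int_{Q+n'}|W|^s$, Jensen's inequality gives $\sum F_\gamma(w_n)\le C\int F_\gamma(|W|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}(b)]
We first restrict $\gamma$. There is nothing to prove if $\theta>1$. If $\theta\le1$, then $t=(\int(a+\tau)^{-1}dk)^{-1}$ tends to zero with $\tau$, and $-\tau$ is an eigenvalue of $a-t\chi_{\{0\}}$. Proposition~\ref{P3.3}(b) gives $\tau^\gamma\int(a+\tau)^{-1}dk\le C$ for small $\tau$. This forces $\gamma>0$ and $\nu(\tau)\le C\tau^{1-\gamma}$, as required.

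Next let $t$ be small, $\Lambda$ a large box in $\Gamma$, and $T=\chi_\Lambda\chi_{\{a\le t/4\}}\chi_\Lambda$. Then $0\le T\le1$, and both $\tr T$ and $\tr T^2$ are asymptotic to $\nu(t/4)|\Lambda|$. So
\[
\calN(t/4;t\chi_\Lambda)\ge\#(T>\tfrac12)=(1+o(1))\nu(t/4)|\Lambda|.
\]
By Proposition~\ref{P3.3}(a), $F(C_0t)\ge ct^\gamma\nu(t/4)$. Thus $F\ge cF_\gamma$ on some interval $(0,t_0]$. Moreover, for some parallelepiped $X_0$, $A+\epsilon_0t_0\chi_{X_0}$ has an eigenvalue in our half of the gap.

For larger $t$, let $X$ be a parallelepiped and $\lambda$ a point in our half of the gap. Suppose one of the compact operators $\pm t\chi_X(A-\lambda)^{-1}\chi_X$ has an eigenvalue $\ge1$. As $X$ is contracted to a point, this operator moves continuously in norm to $0$. So $\lambda$ is an eigenvalue of $A\mp t\chi_{X'}$ for some $X'\subset X$, and
\begin{equation}\label{4.2}
F(t)\ge c|\lambda-\lambda_0|^\gamma/|X|.
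\end{equation}
Taking $X=X_0$ shows that $F\ge c$ on $[t_0,\infty)$.

Finally, let $\lambda=\frac12(x+y)$ and let $X\subset Q$ be a small cube. We have
\[
(A-\lambda)^{-1}\ge c(-\Delta+1)^{-1}-CE_{(-\infty,x]}(A).
\]
In the state $|X|^{-1/2}\chi_X$, the first term has expectation comparable to $|X|^{2/d}$ if $d\ge3$, and to $|X|\log(1/|X|)$ if $d=2$. By \eqref{3.4}, the second is $O(|X|^{1/s})$. This is of smaller order if we take $s<d/2$, or $s=1$ when $d=2$. So for large $t$, \eqref{4.2} applies with $|X|=C/F_\gamma(t)$.
\end{proof}

\section{$L^{d/2}$ Perturbations}\label{s5}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
If (iii) holds, then $\nu(t)\asymp t^{d/2}$, so Theorem~\ref{T1.1} gives (ii). Clearly (ii) implies (i).

Suppose (iii) fails. By compactness, there are a zero $k_0$ of $a$, numbers $s_j\downarrow0$, and unit vectors $v_j\to v$ with $a(k_0+s_jv_j)=o(s_j^2)$. By \eqref{3.1}, $a(k_0+s_jv)=o(s_j^2)$. By Rellich's theorem, the eigenvalues of $A(k_0+sv)$ near $\lambda_0$ are finitely many analytic functions of $s$. One of them therefore obeys $\lambda(s)-\lambda_0=O(s^3)$. It cannot enter the gap, so in fact $\lambda(s)-\lambda_0=O(s^4)$. Using \eqref{3.1} again, we find that $a\le C\rho^4$ on
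\[
K_\rho=\{k_0+\xi:|\xi\cdot v|\le\rho,\ |\xi^\perp|\le\rho^2\}
\]
for small $\rho$, where $\perp$ denotes the component orthogonal to $v$.

Let $\Lambda_\rho=\{n\in\Gamma:2\rho|n\cdot v|\le1,\ 2\rho^2|n^\perp|\le1\}$. Then $|\Lambda_\rho|\asymp\rho^{1-2d}\asymp|K_\rho|^{-1}$. If $\hat\varphi=\chi_{K_\rho}$, then $|\varphi_n|\ge\frac12|K_\rho|$ on $\Lambda_\rho$, so $\|\chi_{\Lambda_\rho}\varphi\|\ge c\|\varphi\|$. Thus $w^\rho=C'\rho^4\chi_{\Lambda_\rho}$ has $\calS_0(w^\rho)\ge1$ if $C'$ is large.

The norms $\|w^\rho\|_q\asymp\rho^{4-(2d-1)/q}$ are summable over $\rho=2^{-j}$, $j\ge j_0$, whenever $\frac d2-\frac14<q\le\infty$. For large $j_0$, parts (c) and (a) of Proposition~\ref{P3.3} give a $W$ in all these $L^q$ with $S_0(W)=\infty$.
\end{proof}

\section{The Critical Power (Upper Bounds)}\label{s6}

In this section and the next, $V$ is bounded and \eqref{crit} holds. We take $s=1$ in \eqref{3.2}, so that $\|w\|_1=C\int|W|\le C\int F_\gamma(|W|)$.

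\begin{proof}[Proof of Theorem~\ref{T1.3}(a)]
Since $\nu(t)\le Ct^\theta$ and $\theta<1$, we have $\rho(t,\tau)\le Ct\tau^{-\gamma}$. Hence $G\le CG_1$, where $G_1(t)=t\log(2+1/t)$. This function is increasing and subadditive, and $G_1(\veps t)\le C\veps^{1/2}G_1(t)$ for $\veps\le1$. So $\sum G_1(w_n)\le C\sum G_1(u_n)$, and \eqref{4.1} completes the proof.
\end{proof}

To remove the logarithm, let $\tau_j=2^{-j}$, $j\ge0$. For a sequence of sets $\Omega_j$ in a dual cell, let $\calK(\{\Omega_j\})$ be the best constant, over all $w\ge0$ in $\ell^1$, in
\[
\sum_{j\ge0}\tau_j^\gamma\,\#(w^{1/2}\chi_{\Omega_j}w^{1/2}>\tau_j)\le\calK\|w\|_1.
\]
Replacing the thresholds $\tau_j$ by $\veps\tau_j$ replaces $\calK$ by $\calK/\veps$. So \eqref{KF} gives
\begin{equation}\label{6.1}
\calK\Bigl(\Bigl\{\bigcup_r\Omega_j^r\Bigr\}\Bigr)^{1/2}\le\sum_r\calK(\{\Omega^r_j\})^{1/2}.
\end{equation}

\begin{lemma}\label{L6.1}
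If $\calK$ is finite for $\Omega_j=\{a\le\tau_j\}$, then \eqref{LT} holds.
\end{lemma}

\begin{proof}
We have $(a+\tau_j)^{-1}\le2\sum_{i=0}^j\tau_i^{-1}\chi_{\Omega_i}$. By \eqref{KF},
\[
\calN(\tau_j;w)\le\sum_{i=0}^j\#\bigl(w^{1/2}\chi_{\Omega_i}w^{1/2}>c\,2^{-\gamma(j-i)/2}\tau_i\bigr).
\]
Summing first with $l=j-i$ fixed, $\sum_j\tau_j^\gamma\calN(\tau_j;w)\le C\calK\|w\|_1\sum_l2^{-\gamma l/2}$. Now use \eqref{2.2} and Propositions~\ref{P2.1}(a) and \ref{P3.2}(a).
\end{proof}

\begin{lemma}\label{L6.2}
Let $\xi$ be fixed affine coordinates on $k$-space.

{\rm(a)} Always, $\calK\le\sum_j\tau_j^{-\theta}|\Omega_j|$.

{\rm(b)} Let $\Omega_j\subset K_j=\{|\xi_i|\le h_{ij},\ 1\le i\le d\}$, with $h_{ij}$ nonincreasing in $j$. If $|\Omega_j|\le\sigma\tau_j^\theta$ and $|K_j|\le L\sigma\tau_j^\theta$ with $L\ge2$, then $\calK\le C\sigma\log L$.

{\rm(c)} Let $d=2$ and $\Omega_j\subset\{\xi_1\in I,\ |\xi_2-\phi(\xi_1)|\le h\tau_j^\theta\}$, with $\phi$ measurable. Then $\calK\le Ch|I|$.
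\end{lemma}

\begin{proof}
Part (a) follows from $\tr(w^{1/2}\chi_\Omega w^{1/2})=|\Omega|\,\|w\|_1$.

(b) We may suppose the $h_{ij}$ are powers of $2$. In the coordinates dual to $\xi$, tile $\bbR^d$ by dyadic boxes $B$ with sides $1/h_{ij}$. The tilings are nested and become coarser as $j$ grows.

For $\hat\varphi\in L^2(\Omega_j)$, put $\varphi(z)=\int\hat\varphi e^{ik\cdot z}dk$. Let $T_B$ be the operator of the form $\sum_{n\in B}w_n|\varphi(n)|^2$, and let $w(B)=\sum_{n\in B}w_n$. We must count the eigenvalues of $\sum T_B$ above $\tau_j$. For any family $\mathcal B$ of tiles and $T=\sum_{B\in\mathcal B}T_B$,
\begin{gather*}
\|T\|\le C|K_j|\sup_{\mathcal B}w(B),\qquad\tr T=|\Omega_j|\sum_{\mathcal B}w(B),\\
\tr T^{1/2}\le C\sum_{\mathcal B}(|\Omega_j|w(B))^{1/2}.
\end{gather*}
The first bound is the Plancherel--P\'olya inequality $\sum_B\sup_B|\varphi|^2\le C|K_j|\,\|\hat\varphi\|^2$. For the third (compare \cite{BS}), let $z_B$ be the center of $B$. If $\hat\varphi e^{ik\cdot z_B}$ is orthogonal to all polynomials of degree less than $l$, Taylor's formula gives $|\varphi|\le(d^l/l!)|\Omega_j|^{1/2}\|\hat\varphi\|$ on $B$. These are at most $l^d$ conditions, so $\tr T_B^{1/2}\le C(|\Omega_j|w(B))^{1/2}$. Finally, $\tr T^{1/2}$ is subadditive on positive operators.

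Let $X_j(n)=\sigma\tau_j^{-\gamma}w(B)$, where $B$ is the tile of generation $j$ containing $n$. Sort the tiles according to whether $X_j\le c/L$, $c/L<X_j\le1$, or $X_j>1$. Apply the three bounds, in that order, to these families. For small $c$, the first family has $\|T\|\le\tau_j/3$. So by \eqref{KF},
\[
\tau_j^\gamma\,\#\Bigl(\sum T_B>\tau_j\Bigr)\le C\sigma\sum_nw_n\bigl[\chi_{\{c/L<X_j\le1\}}+X_j^{-1/2}\chi_{\{X_j>1\}}\bigr](n).
\]
Since $X_{j+1}(n)\ge2^\gamma X_j(n)$, the sum of the brackets over $j$ is at most $C\log L$.

(c) This is the argument of \cite{HLT}. Let $\Pi(k)$ be the rank one operator with matrix $w_n^{1/2}e^{ik\cdot(n-n')}w_{n'}^{1/2}$. Let $p_j$ be the Cauchy density of width $h\tau_j^\theta$, and
\[
L_j=\int_I\int_\bbR p_j(\xi_2-\phi(\xi_1))\,\Pi(k(\xi))\,d\xi_2\,d\xi_1.
\]
Then $w^{1/2}\chi_{\Omega_j}w^{1/2}\le Ch\tau_j^\theta L_j$ and $\tr L_j=|I|\,\|w\|_1$. Translating $k$ conjugates $\Pi(k)$ by a unitary, and $p_j$ is the convolution of $p_{j+1}$ with a probability density. So $L_j$ is an average of unitary conjugates of $L_{j+1}$. If $\mu_1\ge\mu_2\ge\cdots$ denote eigenvalues, it follows that $\sum_{i\le l}\mu_i(L_j)$ is nondecreasing in $j$.

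Put $t_j=\tau_j^\gamma/(Ch)$, and let $j(i)$ be the least $j$, if any, with $\mu_i(L_j)>t_j$. It is nondecreasing in $i$. By induction on $l$, $\sum_{i\le l}\mu_i(L_{j(i)})\le\sum_{i\le l}\mu_i(L_{j(l)})\le|I|\,\|w\|_1$. Therefore $\sum_jt_j\#(L_j>t_j)\le C\sum_it_{j(i)}\le C|I|\,\|w\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}(c)]
Write $k=(u,v)$. We use the preparation theorem for subanalytic functions \cite{Par,LR}. It splits a dual cell, up to a null set, into finitely many pieces $\{u\in I,\ \zeta_1(u)<v<\zeta_2(u)\}$ on which $a\asymp b(u)|v-\phi(u)|^q$ and $v-\phi(u)$ has one sign. Here $q$ is rational and $\zeta_1,\zeta_2,b,\phi$ are globally subanalytic, so they have one-sided Puiseux expansions at every point of $\bar I$.

By \eqref{6.1} and Lemma~\ref{L6.1}, it suffices to bound $\calK$ for the sets $\{a\le\tau_j\}$ intersected with one piece. By compactness of $\bar I$, translation, and reflections, we may suppose that $I=(0,\veps)$ with $\veps$ as small as we wish, and that $\eta=v-\phi(u)>0$. If $(\zeta_2-\phi)/(\zeta_1-\phi)$ is bounded, then $a$ is comparable to a function of $u$, and we replace $\phi$ by $\zeta_1$ and $q$ by $0$. So in all cases $\phi$ is bounded and, for some $p$,
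\[
a\asymp u^p\eta^q,\qquad\zeta_2-\phi\asymp u^{\beta'},\qquad\zeta_1-\phi\asymp u^{\beta''},\qquad0\le\beta'<\beta''\le\infty,
\]
where $\beta''=\infty$ means $\zeta_1=\phi$.

Introduce real variables $i,l$ by $u=2^{-i}$, $\eta=2^{-l}$. Let $\calC$ be the closed sector in the first quadrant between the slopes $l/i=\beta'$ and $l/i=\beta''$. The piece lies within a bounded distance of $\calC$ and contains a translate of $\calC$. On it,
\[
a^{-\theta}dk\asymp2^{-D}\,di\,dl,\qquad D=(1-\theta p)i+(1-\theta q)l.
\]
Applying $\nu(t)\le Ct^\theta$ to unit squares in $(i,l)$ shows that $D\ge0$ on $\calC$. If $D\equiv0$, then $a^\theta\asymp u\eta$, so $\nu(t)\ge ct^\theta\log(1/t)$, contrary to $m=0$. Hence $D>0$ on $\calC\setminus\{0\}$, except possibly on one boundary ray.

\emph{Case 1: There is no such ray.} Then $a^{-\theta}$ is integrable on the piece, and Lemma~\ref{L6.2}(a) applies.

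\emph{Case 2: The ray is $i=0$.} Then $\theta q=1$ and $\theta p<1$. Where $2^{-r-1}<u\le2^{-r}$, the inequality $a\le\tau_j$ implies $\eta\le C2^{r\theta p}\tau_j^\theta$. By Lemma~\ref{L6.2}(c), this part has $\calK\le C2^{-r(1-\theta p)}$. Now sum over $r$ by \eqref{6.1}.

\emph{Case 3: The ray is $l=\beta i$ with $\beta<\infty$.} Then $D=\kappa|l-\beta i|+O(1)$ on the piece, with $\kappa>0$. For integer $r$, let $R_r$ be the part of the piece where $2^{-r-1}<\eta/u^\beta\le2^{-r}$. On $R_r$,
\begin{equation}\label{6.2}
a^\theta\asymp2^{\kappa|r|-r}u^{1+\beta}.
\end{equation}
Let $\phi_0$ be the sum of the constant and linear terms in the Puiseux series of $\phi$. We claim that $\phi-\phi_0=O(u^\beta)$. Otherwise $\phi-\phi_0\sim c_1u^\alpha$ with $c_1\ne0$, $0<\alpha<\beta$, and $\alpha\ne1$. For a suitable $r$, the piece contains the whole strip $2^{-r-1}<\eta/u^\beta\le2^{-r}$ for small $u$. By \eqref{6.2}, this strip contains a critical curved horn in the coordinates $(u,(v-\phi_0(u))/c_1)$, contrary to hypothesis.

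Define $u_j$ by $u_j^{1+\beta}=C2^{r-\kappa|r|}\tau_j^\theta$. By \eqref{6.2}, $R_r\cap\{a\le\tau_j\}$ has measure at most $C2^{-\kappa|r|}\tau_j^\theta$. By the claim, it lies in
\[
\{|u|\le u_j,\ |v-\phi_0(u)|\le C(1+2^{-r})u_j^\beta\}.
\]
Lemma~\ref{L6.2}(b), with $\sigma=C2^{-\kappa|r|}$ and $L=C2^{|r|}$, gives $\calK\le C(1+|r|)2^{-\kappa|r|}$ for $R_r$. Again \eqref{6.1} finishes the proof.
\end{proof}

\section{The Critical Power (Curved Horns)}\label{s7}

Different scales of a curved horn point in different directions. We will exploit this to make one perturbation nearly optimal at many scales at once.

Let $\zeta(s)=(s,s^\alpha)$. For a Schwartz function $\omega\ge0$ on $\bbR^2$ and a compact interval $I\subset(0,\infty)$, define $T_I(\omega)\ge0$ on $L^2(I)$ by
\[
\langle h,T_I(\omega)h\rangle=\int_{\bbR^2}\omega(Z)\Bigl|\int_Ih(s)e^{i\zeta(s)\cdot Z}ds\Bigr|^2dZ.
\]
Its trace is $|I|\int\omega$, so each term in the next sum is at most $\int\omega$.

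\begin{lemma}\label{L7.1}
Let $\alpha\ne0,1$. For any disjoint compact intervals $I_1,\dots,I_J$ in $(0,\infty)$ and any $\rho_1,\dots,\rho_J>0$, there is an $\omega\not\equiv0$ with
\[
\sum_{j=1}^J\frac{\rho_j}{|I_j|}\,\#(T_{I_j}(\omega)>\rho_j)\ge\frac J{32}\int\omega.
\]
\end{lemma}

\begin{proof}
For a Schwartz probability density $\omega$, let $f_s$ be the density of $\zeta'(s)\cdot Z$ under $\omega$, and put $m_q(s;\omega)=(2\pi)^{q-1}\int f_s^q$. Let $\omega_R=R^{-1}\omega(\cdot/R)$, which has integral $R$. With $\hat\omega(\xi)=\int\omega e^{-i\xi\cdot Z}dZ$, the kernel of $T_I(\omega_R)$ is $R\hat\omega(R(\zeta(s)-\zeta(s')))$. In the integral for $\tr T_I(\omega_R)^q$, substitute $s_i=s_1+t_i/R$. Since $\hat\omega(t\zeta'(s))=\hat f_s(t)$, dominated convergence gives
\begin{equation}\label{7.1}
\lim_{R\to\infty}R^{-1}\tr T_I(\omega_R)^q=\int_Im_q(s;\omega)\,ds,\qquad q=1,2,3.
\end{equation}

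Let $I_*=\bigcup I_j$. Let $\sigma_1,\dots,\sigma_p$ be centered Gaussian densities, $b=\sum_im_2(\cdot\,;\sigma_i)$, and $\veps>0$. We claim that there is a random finite mixture of Gaussians, $\omega$, with
\begin{equation}\label{7.2}
\bbE m_2\le b,\qquad\int_{I_*}(b-\bbE m_2)\,ds<\veps,\qquad\bbE m_3\le\tfrac32b^2.
\end{equation}
A Gaussian has $m_3=\frac2{\sqrt3}m_2^2\le\frac32m_2^2$, which settles $p=1$. To add one more Gaussian $\sigma$, draw $Z_1,\dots,Z_N$ independently from $\omega$ and let
\[
\omega'(Z)=\frac1N\sum_{i=1}^NN^2\sigma(N(Z-Z_i)).
\]
Fix $s$. Let $f,h,f'$ be the projected densities of $\omega,\sigma,\omega'$, and $h_N=Nh(N\,\cdot)$. Conditionally on $\omega$, expansion and Young's inequality give
\begin{align*}
\bb E\|f'\|_2^2&=(1-\tfrac1N)\|f*h_N\|_2^2+\|h\|_2^2,\\
\bbE\|f'\|_3^3&\le\|f*h_N\|_3^3+\tfrac3N\int(f*h_N^2)(f*h_N)+\|h\|_3^3\\
&\le\|f\|_3^3+3\|h\|_2^2\|f\|_2^2+\|h\|_3^3.
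\end{align*}
Put $b'=m_2(\cdot\,;\sigma)$. Then $\bbE m_2(\cdot\,;\omega')$ is at most $\bbE m_2(\cdot\,;\omega)+b'$ and tends to it as $N\to\infty$. Also $\bbE m_3(\cdot\,;\omega')\le\frac32b^2+3bb'+\frac32b'^2=\frac32(b+b')^2$. Induction and dominated convergence prove the claim.

Next we choose $b$. The slope $\varsigma=\alpha s^{\alpha-1}$ is strictly monotone in $s$. For a Gaussian, $m_2$ is $\sqrt\pi$ divided by the standard deviation of $(1,\varsigma)\cdot Z$. So it can be any positive multiple of $((\varsigma-\varsigma_0)^2+\eta^2)^{-1/2}$, with $\varsigma_0\in\bbR$ and $\eta>0$. Divided by $2\log(1/\eta)$, these kernels form an approximate identity on compact sets as $\eta\downarrow0$. Using Riemann sums, we can therefore make $b$ uniformly as close as we wish to $b_j=4\rho_j$ on each $I_j$.

For $u\ge0$, we have $\chi_{\{u>1/4\}}\ge\frac34(u^2-\frac14u-\frac13u^3)$. Apply this to $T_{I_j}(\omega_R)/b_j$. By \eqref{7.1},
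\begin{multline*}
\liminf_{R\to\infty}\frac1R\sum_j\frac{\rho_j}{|I_j|}\#(T_{I_j}(\omega_R)>\rho_j)\\
\ge\frac3{16}\sum_j\frac1{|I_j|}\int_{I_j}\Bigl(\frac{m_2}{b_j}-\frac14-\frac{m_3}{3b_j^2}\Bigr)ds.
\end{multline*}
By \eqref{7.2}, the expectation of the right side is at least $\frac3{64}J$, up to an arbitrarily small error. So the right side exceeds $J/32$ for some realization of $\omega$. Then $\omega_R$ with $R$ large has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}(b)]
Let the coordinates in \eqref{horn} be given by $k=k_0+\sum\xi_iv_i$. Put $\kappa=(1+\beta)/\theta$, so that $a\le C\xi_1^\kappa$ on the horn and $\kappa\gamma=\kappa-1-\beta$.

Fix $J$. For $1\le j\le J$, let $s_j=4^{-j}$, $I_j=[s_j,2s_j]$, and $\rho_j=C_1s_j^{1+\kappa\gamma}$, where $C_1$ will be fixed below. Take $\omega$ from Lemma~\ref{L7.1}. The constants below do not depend on $J$ or $\omega$. For $\ell>0$ and $n\in\Gamma$, put
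\[
Z(n)=(\ell\,v_1\cdot n,\ \ell^\alpha v_2\cdot n,\ \ell^{\beta_3/2}v_3\cdot n,\ \dots,\ \ell^{\beta_d/2}v_d\cdot n).
\]
These points form a lattice whose mesh tends to zero with $\ell$. Let $\upsilon_\ell$ be its covolume, and let $\omega_0$ be the standard Gaussian density on $\bbR^{d-2}$ ($\omega_0=1$ if $d=2$). Define
\[
w_n=\ell^{\kappa\gamma}\upsilon_\ell\,(\omega\otimes\omega_0)(Z(n)).
\]
Then $\|w\|_1\sim\ell^{\kappa\gamma}\int\omega$ as $\ell\downarrow0$.

Given $h\in L^2(I_j)$, let $\hat\varphi$ equal $(\xi_1/\ell)^{-\beta}h(\xi_1/\ell)$ on the horn and zero elsewhere. Then $\|\varphi\|^2\asymp\ell^{1+\beta}s_j^{-\beta}\|h\|^2$. On the support of $\hat\varphi$, we have $a\le t_j:=C(\ell s_j)^\kappa$. Since $\beta_2>\alpha$, we also have there, with $s=\xi_1/\ell$,
\[
(k-k_0)\cdot n=sZ_1(n)+s^\alpha Z_2(n)+o(1)|Z(n)|.
\]
The cross section of the horn has measure proportional to $\xi_1^\beta$. So convergence of Riemann sums gives
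\[
\ell^{-\kappa\gamma-2-2\beta}\sum_nw_n|\varphi_n|^2\to c\,\langle h,T_{I_j}(\omega)h\rangle.
\]

Restrict $h$ to the finite dimensional spectral subspace where $T_{I_j}(\omega)>\rho_j$. For small $\ell$, we get $\langle\varphi,w\varphi\rangle\ge cC_1(\ell s_j)^\kappa\|\varphi\|^2$. Fix $C_1$ so that this exceeds $2t_j\|\varphi\|^2$. Then $\calN(t_j;w)\ge\#(T_{I_j}(\omega)>\rho_j)$. As the $t_j$ decrease geometrically,
\[
\calS_\gamma(w)\ge c\sum_jt_j^\gamma\calN(t_j;w)\ge c\,\ell^{\kappa\gamma}\sum_j\frac{\rho_j}{|I_j|}\#(T_{I_j}(\omega)>\rho_j)\ge cJ\|w\|_1.
\]
Here $\|w\|_1$ is as small as we wish. By Proposition~\ref{P3.3}(b), no $F$ is admissible.

Finally, fix a small $\veps$. For each $J$, take enough copies of such a $w$ that their $\ell^1$ norms add up to between $\veps J^{-2}$ and $2\veps J^{-2}$. Since $\sum J^{-2}<\infty$ and $\sum J^{-1}=\infty$, parts (c) and (a) of Proposition~\ref{P3.3} give a $W\in L^1\cap L^\infty$ with $S_\gamma(W)=\infty$.
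\end{proof}

\section{Examples}\label{s8}

It remains to show that such edges occur. We obtain them by splitting an edge of high multiplicity.

\begin{lemma}\label{L8.1}
Let $P\ge0$ be an even polynomial on $\bbR^d$ of degree at most $2n$, $n\ge1$, with $P(0)=0$. There is a smooth periodic $V$ with a bounded gap at whose upper edge $a$ vanishes only at $k=0$, and $a(k)\asymp P(k)+|k|^{2n+2}$ near $0$.
\end{lemma}

\begin{proof}
In this proof, $\alpha,\beta$ run through the multi-indices of length at most $n$. Let $p$ be their number.

\emph{Step 1: A multiple edge.} Choose $t^j_\alpha\in(\frac12,\frac d{d-1})$, $1\le j\le d$, with $\sum_jt^j_\alpha=d$ for each $\alpha$. For a generic choice, $\sum_jt^j_{\alpha^{(j)}}\ne d$ unless $\alpha^{(1)}=\dots=\alpha^{(d)}$, and for each $j$, the $p$ numbers $(t^j_\alpha)^{1/2}$ are rationally independent.

Fix $u\in C_0^\infty(\bbR)$ so that $-d^2/ds^2+u$ has the single negative eigenvalue $-1$. Given $t_1,\dots,t_p>0$, place the wells $t_iu(\sqrt{t_i}\,\cdot)$ a distance $L$ apart and repeat with period $pL$. By IMS localization, as $L\to\infty$, the first $p$ bands shrink to the points $-t_i$ and the rest of the spectrum lies above $-o(1)$, locally uniformly in $(t_i)$. By Brouwer's theorem, for large $L$, there are potentials $V_j$ of this form whose first $p$ bands begin exactly at the points $-t^j_\alpha$. Each of these bands has a nondegenerate minimum, with a simple periodic or antiperiodic eigenvalue \cite{RS4}.

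Regard $V_0=\sum_jV_j(z_j)$ as periodic with period $2pL$ in each variable. For large $L$, $y=-d$ is the upper edge of a bounded gap. It is attained only at $k=0$, with multiplicity $p$. Near $k=0$, there are analytic normalized Bloch functions
\[
\psi_{\alpha,k}=\prod_j\bigl(f^j_\alpha+ik_j\tilde f^j_\alpha+O(k_j^2)\bigr)(z_j),\qquad\psi_{\alpha,-k}=\overline{\psi_{\alpha,k}},
\]
with energies $y+\sum_jc_{j\alpha}k_j^2+O(|k|^4)$, where $c_{j\alpha}>0$. Here $f^j_\alpha$ and $\tilde f^j_\alpha$ are real solutions at energy $-t^j_\alpha$. They are independent, since the first is periodic and the second is unbounded. Let $C_j$ be the diagonal matrix $(c_{j\alpha})$.

\emph{Step 2: Couplings.} For a smooth real periodic $Y$, write
\[
\int_QY\,\overline{\psi_{\alpha,k}}\,\psi_{\beta,k}=B_{\alpha\beta}(Y)+i\sum_lk_lR^l_{\alpha\beta}(Y)+O(|k|^2).
\]
Then $B$ is real symmetric and the $R^l$ are real antisymmetric. We claim that all such matrices occur. This amounts to the linear independence of the functions
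\[
\prod_jf^j_\alpha f^j_\beta\qquad\text{and}\qquad(f^l_\alpha\tilde f^l_\beta-\tilde f^l_\alpha f^l_\beta)\prod_{j\ne l}f^j_\alpha f^j_\beta\quad(\alpha\ne\beta),
\]
with each unordered pair taken once.

Restrict to a cube where all $V_j$ vanish. There the functions of the pair $\{\alpha,\beta\}$ are sums of exponentials whose exponents in $z_j$ are $\pm(t^j_\alpha)^{1/2}\pm(t^j_\beta)^{1/2}$. Different pairs share no nonzero exponent. The exponent zero occurs only for $\alpha=\beta$, and $(f^1_\alpha)^2$ is not constant. So we may treat each pair separately. For $\alpha\ne\beta$, the four exponents are distinct, so $f^j_\alpha f^j_\beta$ and $f^j_\alpha\tilde f^j_\beta-\tilde f^j_\alpha f^j_\beta$ are independent for each $j$. The claim follows.

\emph{Step 3: A model matrix.} Define $(N_jv)_\alpha=v_{\alpha+e_j}$ for $|\alpha|<n$ and $(N_jv)_\alpha=0$ for $|\alpha|=n$, where $e_j$ is the $j$th unit multi-index. For $\kappa\in\bbR^d$, let
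\[
M_0(\kappa)=\sum_j(i\kappa_j-N_j)^*C_j(i\kappa_j-N_j).
\]
The $N_j$ are nilpotent, so $M_0(\kappa)>0$ for $\kappa\ne0$. The kernel of $M_0(0)$ is one dimensional. For $v_\alpha=(i\kappa)^\alpha$, direct calculation gives
\[
M_0v=O(|\kappa|^{n+2}),\qquad\langle v,M_0v\rangle=P_0(\kappa):=\sum_j\sum_{|\alpha|=n}c_{j\alpha}\kappa_j^2\kappa^{2\alpha}\asymp|\kappa|^{2n+2}.
\]
So the lowest eigenvalue of $M_0$ is $P_0+O(|\kappa|^{2n+4})$, with a unit eigenvector whose components are $(i\kappa)^\alpha+O(|\kappa|^{|\alpha|+1})$.

Add to $M_0$ a constant real symmetric matrix $B$. For $|\alpha|=|\beta|$, the derivative of the lowest eigenvalue in $B_{\alpha\beta}$ at $B=0$ is a nonzero multiple of $\kappa^{\alpha+\beta}$ plus terms of higher degree. Hence the map from $B$ to the Taylor polynomial of order $2n$ of this eigenvalue is a submersion at $B=0$ into the even polynomials of degree at most $2n$.

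\emph{Step 4: Realizing the model.} Let $Y$ range over a finite dimensional space rich enough for Step~2, and let $k,Y$ be small. Apply to the $\psi_{\alpha,k}$ the Riesz projection for the eigenvalues near $y$ of the fiber of $-\Delta+V_0+Y$. Orthonormalize with the inverse square root of the Gram matrix. In this basis, the fiber minus $y$ is an analytic Hermitian matrix with $M(-k,Y)=\overline{M(k,Y)}$ and
\[
M(k,Y)=\sum_jC_jk_j^2+B(Y)+i\sum_lk_lR^l(Y)+O(|k|^4+|k|^2\|Y\|+\|Y\|^2).
\]

Choose $Y_1$ with $B(Y_1)=0$ and $R^l(Y_1)=C_lN_l-N_l^TC_l$. Then the matrix $\tau^{-2}M(\tau\kappa,\tau Y_1+\tau^2Y_2)$ is analytic at $\tau=0$. There it equals $M_0(\kappa)+B(Y_2)+B_0$, with $B_0$ a fixed real symmetric matrix. Its lowest eigenvalue, $\mu(\kappa)$, is even in $\kappa$. By Steps~2 and~3 and the implicit function theorem, we can choose $Y_2=Y_2(\tau)$ continuously, with $B(Y_2(0))=-B_0$, so that the Taylor polynomial of order $2n$ of $\mu$ is $\tau P$.

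As $\tau\downarrow0$, the next term of $\mu$ tends to $P_0$. So $\mu-\tau P\asymp|\kappa|^{2n+2}$ on a fixed ball $|\kappa|\le\veps$. For large fixed $K$ and $K\tau\le|k|\le\veps'$, we have $M\ge c|k|^2-C\tau|k|-C\tau^2>0$. For $\veps\le|\kappa|\le K$ and small $\tau$, $\mu>0$ by convergence to $M_0$. For $|k|\ge\veps'$ and small $\tau$, the spectrum of the fiber stays away from $y$.

Thus, for a small fixed $\tau$, $y$ is still the upper edge of a gap, attained only at $k=0$, and $a(k)\asymp P(k/\tau)+|k|^{2n+2}$. Replacing $V(z)$ by $\tau^{-2}V(z/\tau)$ removes the factor $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
Pick positive integers $p_i$ with $p_1>3p_2$ and $\theta=\sum_i1/(2p_i)<1$. For $d=4$, the choice $(12,2,4,6)$ gives $\theta=\frac12$. Apply Lemma~\ref{L8.1}, with $n=\max p_i$, to
\[
P_1=\sum_ik_i^{2p_i}\qquad\text{and}\qquad P_2=(k_2-k_1^3)^{2p_2}+\sum_{i\ne2}k_i^{2p_i}.
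\]
Both are at least $c|k|^{2n}$ near $0$, so there $a\asymp P_1$ and $a\asymp P_2$, respectively. In both cases, $\nu(t)\asymp t^\theta$.

For $P_1$, Lemma~\ref{L6.2}(b) applies with $h_{ij}=C\tau_j^{1/(2p_i)}$, and Lemma~\ref{L6.1} gives \eqref{LT}. For $P_2$, take $\xi=k$, $\phi(u)=u^3$, and $\beta_i=p_1/p_i$ in \eqref{horn}. On this horn, $a\le C\xi_1^{2p_1}$. Since $2p_1\theta=1+\beta$, it is critical.
\end{proof}

\end{document}
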